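# A short proof of the local-corner theorem for harmonic-mean and Half-Cauchy aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu's local-corner theorem gives the coefficient of $t^{-2}\log t$ in the tail of a weighted sum of reciprocal or Half-Cauchy scores of dependent $p$-values. We give a short elementary proof. It uses no Möbius inversion, no estimates on higher-dimensional faces, and no exact formula for the independent case. It also needs density bounds only for pairs and triples of $p$-values, where the original theorem needs them for all subsets. An example shows that pairs alone do not suffice.

## 1. The theorem and what is new

Let $U_1,\dots,U_m$ be uniform on $(0,1)$, possibly dependent. Let $w_i>0$ with $\sum_iw_i=1$; coordinates of weight zero are deleted. Put

$$
R=\sum_i\frac{w_i}{U_i},\qquad T=\sum_iw_i\cot\frac{\pi U_i}{2},\qquad a_R=1,\qquad a_T=\frac2\pi .
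$$

Fix $M<\infty$ and $u_0\in(0,1)$, and consider the following hypotheses.

**(B$_k$)** For every $k$-element set $I\subseteq\{1,\dots,m\}$, the vector $(U_i)_{i\in I}$ has a density $c_I$, and $c_I\le M$ almost everywhere on $\{\min_{i\in I}u_i\le u_0\}$. This is vacuous if $k>m$.

**(C)** There are constants $\lambda_{ij}=\lambda_{ji}$ such that the densities $c_{ij}$ of the pairs $(U_i,U_j)$ satisfy

$$
\omega(s):=\max_{i\ne j}\ \operatorname*{ess\,sup}_{0<u,v\le s}|c_{ij}(u,v)-\lambda_{ij}|\longrightarrow0\qquad(s\downarrow0).
$$

Write

$$
L=\sum_{i<j}\lambda_{ij}w_iw_j,\qquad \Omega(t)=1+\int_{1/t}^{u_0}\frac{\omega(s)}s\,ds\quad(t\ge1/u_0).
$$

Since $\omega(s)\to0$, we have $\Omega(t)=o(\log t)$. The *Dini condition* $\int_0^{u_0}\omega(s)s^{-1}ds<\infty$ says that $\Omega$ is bounded.

**Theorem 1.** *Assume* (B$_2$), (B$_3$) *and* (C). *For $S\in\{R,T\}$, as $t\to\infty$,*

$$
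\mathbb P(S>t)=\frac{a_S}{t}+2a_S^2L\,\frac{\log t}{t^2}+O\!\left(\frac{\Omega(t)}{t^2}\right). \tag{1}
$$

*In particular, the remainder is $o(t^{-2}\log t)$, and it is $O(t^{-2})$ under the Dini condition. The implied constant in* (1) *depends only on $m$, $M$ and $u_0$.*

### Previous results

For independent, identically distributed summands, second-order tail expansions are well established, including at tail index one; see [2, 4] and their references. Kortschak [5] treats dependent, tail-independent summands under other hypotheses. Yang and Zhang [7] treat two summands joined by a copula, and Liu [1] credits them with the bivariate $t^{-2}\log t$ term.

The best previous result in the present setting is Liu's local-corner theorem, stated in [1] under the title "Sharp critical-pair calibration". It gives both expansions, with both remainders, assuming (C) and (B$_k$) for **every** $k=2,\dots,m$. It heads the list of general results in the introduction of [1], and we take it as that paper's main theorem. The abstract transfer theorems and model computations of [1] are separate results and are not treated here.

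The only earlier proof I know is Liu's. It has four ingredients:

1. a Möbius decomposition of $\mathbf 1\{R>t\}$ into $2^m-1$ signed terms;
2. an envelope lemma for singular integrals in each dimension $k$, proved by partitioning the domain and estimating iterated difference operators;
3. the exact convolution of two independent Pareto laws;
4. a comparison of each dependent pair with an independent pair on central, edge and double-exceedance regions.

### What is new

**A simpler proof.** Section 2 dispenses with ingredients 1–3 and replaces ingredient 4 by one direct integral. All interactions among three or more summands are handled by one observation. They matter only when the largest summand falls in a set whose length is a constant times the minimum of two other summands. The minimum of two independent Pareto variables of index one has finite mean, so this costs $O(t^{-2})$.

**Weaker hypotheses.** Theorem 1 contains Liu's theorem and drops (B$_k$) for all $k\ge4$. For example, it covers every three-wise independent family. One such family consists of independent $U_1,U_2,U_3$ together with $U_4=U_1+U_2+U_3\bmod1$, which has no joint density.

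**Sharpness.** Section 4 shows that (B$_3$) cannot be dropped, even for pairwise independent $p$-values.

Splitting according to the largest summand is a standard device; see [3, 4, 6]. Liu also uses it, with a union bound, to obtain the order $O(t^{-2}\log t)$ without the coefficient. The passage from $R$ to $T$ in Step 4 is the same as in [1]. No result from these papers is used in the proofs below.

## 2. Proof of Theorem 1

Let $t\ge2m/u_0$ and put $Z_i=w_i/U_i$. This variable has density $f_i(z)=w_iz^{-2}$ on $(w_i,\infty)$. Let $G_i=t-Z_i$ be the gap that the other summands must fill.

Note that $\lambda_{ij}\le M$, and that $\omega\le M$ on $(0,u_0]$. In particular, $\Omega(t')=O(\Omega(t))$ whenever $t'\asymp t$.

### Step 1. Exactly one summand is large

Let $D$ be the event that at least two of the $Z_i$ exceed $t/(2m)$. On $D$, two of the $U_i$ are below $2m/t\le u_0$, so (B$_2$) gives $\mathbb P(D)=O(t^{-2})$.

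Off $D$, the summands other than the largest add up to less than $t/2$. So on $\{R>t\}\setminus D$ exactly one summand exceeds $t/2$, and

$$
\mathbb P(R>t)=\sum_i\mathbb P(R>t,\ Z_i>t/2)+O(t^{-2}).
$$

The event $\{Z_i>t\}$ implies $R>t$ and has probability $w_i/t$. Separating it out gives

$$
\mathbb P(R>t)=\frac1t+\sum_i\mathbb P\Big(0\le G_i<\frac t2,\ \sum_{j\ne i}Z_j>G_i\Big)+O(t^{-2}). \tag{2}
$$

### Step 2. A single other summand fills the gap

Fix $i$. For $y\ge0$ compare

$$
\mathbf 1\Big\{\sum_{j\ne i}Z_j>y\Big\}\qquad\text{and}\qquad\sum_{j\ne i}\mathbf 1\{Z_j>y\}. \tag{3}
$$

They coincide if $m\le2$. Otherwise let $Z_j\ge Z_k$ be the two largest summands other than $Z_i$. Both quantities equal $1$ when $Z_k\le y<Z_j$, and both vanish when $y\ge Z_j+mZ_k$. So they can differ, by at most $m$, only when $y\in W(Z_j,Z_k)$, where

$$
W(x,x')=[0,\ x\wedge x')\ \cup\ \big[x\vee x',\ x\vee x'+m(x\wedge x')\big).
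$$

This set has length $(m+1)(x\wedge x')$.

Now fix any distinct $i,j,k$. On $\{z_i>t/2\}$ we have $f_i(z_i)\le4t^{-2}$ and $w_i/z_i\le u_0$. By (B$_3$), the density of $(Z_i,Z_j,Z_k)$ there is at most $4Mt^{-2}f_j(z_j)f_k(z_k)$. Integrating first over $z_i$,

$$
\mathbb P\big(G_i<t/2,\ G_i\in W(Z_j,Z_k)\big)\le\frac{4M(m+1)}{t^2}\iint(x\wedge x')f_j(x)f_k(x')\,dx\,dx'.
$$

The double integral equals

$$
\int_0^\infty\mathbb P(Z_j>y)\,\mathbb P(Z_k>y)\,dy\le\int_0^\infty\min(1,y^{-2})\,dy=2 .
$$

A union bound over $j,k$ therefore lets us replace the first quantity in (3) by the second, at $y=G_i$, at a cost of $O(t^{-2})$ in (2):

$$
\mathbb P(R>t)=\frac1t+\sum_{i\ne j}p_{ij}+O(t^{-2}),\qquad p_{ij}=\mathbb P(0\le G_i<t/2,\ Z_j>G_i). \tag{4}
$$

The sum is over ordered pairs.

### Step 3. One integral

In the variables $y=G_i$ and $v=U_j$,

$$
p_{ij}=\int_0^{t/2}\frac{w_i}{(t-y)^2}\int_0^{1\wedge(w_j/y)}c_{ij}\Big(\frac{w_i}{t-y},\,v\Big)\,dv\,dy .
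$$

We may assume that $|c_{ij}(u,v)-\lambda_{ij}|\le\omega(s)$ for all $u,v<s\le u_0$. To arrange this, redefine $c_{ij}$ as $\lambda_{ij}$ on the null set where the bound fails for some rational $s$.

By (B$_2$), the range $y\le1/u_0$ contributes at most $4M/(u_0t^2)$. For $1/u_0<y<t/2$, both arguments of $c_{ij}$ are below $1/y$, so the inner integral is $(w_j/y)\{\lambda_{ij}+O(\omega(1/y))\}$. Also $(t-y)^{-2}=t^{-2}\{1+O(y/t)\}$. Hence

$$
\begin{aligned}
p_{ij}&=\frac{w_iw_j}{t^2}\int_{1/u_0}^{t/2}\Big\{\lambda_{ij}+O\Big(\omega(1/y)+\frac yt\Big)\Big\}\frac{dy}y+O(t^{-2})\\
&=\lambda_{ij}w_iw_j\frac{\log t}{t^2}+O\Big(\frac{\Omega(t)}{t^2}\Big).
\end{aligned}
$$

Substituting in (4) proves (1) for $R$.

### Step 4. Half-Cauchy scores

The function $1/x-\cot x$ is continuous on $(0,\pi/2]$ and tends to $0$ at $0$. So it is bounded in absolute value by some constant $\kappa$, and $|T-a_TR|\le\kappa$. Thus

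$$
\mathbb P\Big(R>\frac{t+\kappa}{a_T}\Big)\le\mathbb P(T>t)\le\mathbb P\Big(R>\frac{t-\kappa}{a_T}\Big).
$$

By the result for $R$, both bounds equal $a_T/t+2a_T^2Lt^{-2}\log t+O(\Omega(t)/t^2)$. ∎

This completes the proof of the local-corner theorem. The remaining two sections are complements.

## 3. The calibration formulas

The calibration corollary in [1] follows directly. Fix $S\in\{R,T\}$ and put

$$
a=a_S,\qquad q(\alpha)=\inf\{t:\mathbb P(S>t)\le\alpha\},\qquad \Delta=\sum_{i<j}(\lambda_{ij}-1)w_iw_j .
$$

Write $\mathbb P_\Pi$ and $q_\Pi$ for the probability and quantile under independent $U_i$.

**Corollary 2.** *Under the hypotheses of Theorem 1, as $t\to\infty$ and $\alpha\downarrow0$,*

$$
\begin{aligned}
\mathbb P(S>t)-\mathbb P_\Pi(S>t)&=2a^2\Delta\,t^{-2}\log t+O\big(t^{-2}\Omega(t)\big),\\
q(\alpha)-q_\Pi(\alpha)&=2a\Delta\log(1/\alpha)+O\big(\Omega(1/\alpha)\big),\\
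\mathbb P\big(S>q_\Pi(\alpha)\big)-\alpha&=2\Delta\,\alpha^2\log(1/\alpha)+O\big(\alpha^2\Omega(1/\alpha)\big).
\end{aligned}
$$

*Proof.* Independence is the case $\lambda_{ij}=1$, $\omega=0$ of Theorem 1. Subtraction gives the first line.

Since $S$ is unbounded, $q=q(\alpha)\to\infty$. Applying (1) to both ends of $\mathbb P(S>q)\le\alpha<\mathbb P(S>q-1)$ gives

$$
\alpha q=a+2a^2L\,\frac{\log q}{q}+O\Big(\frac{\Omega(q)}q\Big).
$$

In particular, $\log q=\log(1/\alpha)+O(1)$ and $1/q=(\alpha/a)\{1+O(\alpha\log(1/\alpha))\}$. Substituting these on the right,

$$
q(\alpha)=\frac a\alpha+2aL\log(1/\alpha)+O\big(\Omega(1/\alpha)\big).
$$

Subtracting the same formula for $q_\Pi$ gives the second line. For the third, put $t=q_\Pi(\alpha)$ in the first line. The independent law is continuous, so $\mathbb P_\Pi(S>t)=\alpha$ there. ∎

## 4. Pairs do not suffice

Liu notes that pairwise density bounds do not control singular components in higher dimension. The next example shows that the expansion itself can fail under pairwise hypotheses, even when a joint density exists.

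**Proposition 3.** *There are pairwise independent uniform variables $U_1,U_2,U_3$, with a joint density, such that $X=\sum_i1/U_i$ satisfies*

$$
\liminf_{t\to\infty}\frac{t^2}{\log t}\big\{\mathbb P(X>t)-\mathbb P_\Pi(X>t)\big\}\le-\frac14 .
$$

*Thus* (B$_2$) *and* (C) *hold with $\lambda_{ij}=1$ and $\omega=0$, but* (1) *fails for $R=X/3$.*

*Proof.* We arrange that, along a sequence of thresholds, the second and third summands tend to exceed the gap together.

**A kernel.** For $y\ge2$ and $v,v'\in(0,1)$, put

$$
k_y(v,v')=y\Big(\mathbf 1\{v<1/y\}-\frac1y\Big)\Big(\mathbf 1\{v'<1/y\}-\frac1y\Big).
$$

Then $-1\le k_y\le y$, and $k_y$ integrates to zero in each variable. Define

$$
K_y(z)=\iint\mathbf 1\{1/v+1/v'>z\}\,k_y(v,v')\,dv\,dv'.
$$

This vanishes for $z\le2$. For $z\ge2$, subtracting $\mathbf 1\{v<1/z\}+\mathbf 1\{v'<1/z\}$ from the indicator does not change the integral. Hence

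$$
K_y(z)=\int_{E_z}k_y-\int_{(0,1/z)^2}k_y,\qquad E_z=\{(v,v')\in[1/z,1)^2:\ 1/v+1/v'>z\}.
$$

The area of $E_z$ is $\mathbb P_\Pi(1/U_1+1/U_2>z)-2/z+1/z^2$, which is $O(z^{-2}\log z)$ by Theorem 1. Moreover, $k_y=1/y$ on $E_y$ and $k_y=y(1-1/y)^2$ on $(0,1/y)^2$. So there is an absolute constant $C_0$ such that, for $y,z\ge2$,

$$
|K_y(z)|\le C_0\,y\,\frac{\log z}{z^2},\qquad K_y(y)=-\frac1y+O(y^{-2}). \tag{5}
$$

**The density.** Let $t_n=b^n$ for $n\ge1$, with $b\ge100$. The intervals

$$
A_n=\{u>0:\ 2\le t_n-1/u\le\sqrt{t_n}\}
$$

are disjoint and lie in $(0,1/2)$. Put $A=\bigcup_nA_n$, and $y(u)=t_n-1/u$ for $u\in A_n$. Then

$$
\varepsilon:=\int_Ay(u)\,du=\sum_n\int_2^{\sqrt{t_n}}\frac{y\,dy}{(t_n-y)^2}\le\sum_n\frac2{t_n}=\frac2{b-1}.
$$

Choose $b$ so large that $8C_0\varepsilon\le1/4$. On $(0,1)^3$ define

$$
c(u,v,v')=1+\mathbf 1_A(u)\,k_{y(u)}(v,v')-2\cdot\mathbf 1\{u>1/2\}\int_Ak_{y(r)}(v,v')\,dr .
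$$

This is nonnegative because $-1\le k_y\le y$ and $2\varepsilon<1$. Integrating out any one variable gives $1$. So $c$ is the density of three pairwise independent uniform variables.

**The tail.** At $t=t_N$,

$$
\mathbb P(X>t)-\mathbb P_\Pi(X>t)=\int_AK_{y(u)}(t-1/u)\,du-2\int_{1/2}^1\int_AK_{y(r)}(t-1/u)\,dr\,du .
$$

The sets $A_n$ with $n>N$ contribute nothing, since $t-1/u<0$ there. On the sets $A_n$ with $n<N$, and for $u>1/2$, we have $t/2\le t-1/u\le t$. By (5), these parts together are at most $8C_0\varepsilon\,t^{-2}\log t\le\frac14t^{-2}\log t$ in absolute value. Finally, $t-1/u=y(u)$ on $A_N$, so by (5) this set contributes

$$
\int_2^{\sqrt t}\frac{K_y(y)}{(t-y)^2}\,dy=-\frac12\,\frac{\log t}{t^2}+O(t^{-2}).
$$

Letting $N\to\infty$ proves the claim. ∎
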